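\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\begin{document}
\title{Elliptic Surfaces over an Elliptic Curve\\
with Application to the Inverse Galois Problem\\
for $\PSL_3(9)$, $\PSU_3(9)$ and $\PSU_3(27)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
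\begin{abstract}
We prove that the simple groups $\PSL_3(9)$, $\PSU_3(9)$ and $\PSU_3(27)$ are
Galois groups of regular extensions of $\QQ(T)$, and hence Galois groups over $\QQ$.
Over any elliptic curve we construct a two-parameter family of elliptic surfaces
whose 3-torsion is ramified at only three points. A twist by an unramified character
has cohomology of dimension 3, and we compute the monodromy of this cohomology.
The parameter space is birational to a cubic surface and is unirational over the ground field.
The proofs use no machine computation.
\vspace{12pt}\\
{\bf 2020 Mathematics Subject Classification}: 12F12, 14D05, 14J27.\\
{\bf Key words}: Inverse Galois problem, unitary group, elliptic surface,
parabolic cohomology.
\end{abstract}

\section{Introduction}

A finite group $G$ is {\em regular} over a field $K$ of characteristic zero if there is a
Galois extension of $K(T)$ with group $G$ in which $K$ is algebraically closed. By Hilbert's
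irreducibility theorem, a group which is regular over $\QQ$ is the Galois group of infinitely
many linearly disjoint number fields. The regular inverse Galois problem asks whether
every finite group is regular over $\QQ$.

For the linear and unitary groups over $\FF_q$, most known results are of two kinds;
see \cite{MM}. In the first kind $q$ is a prime, usually subject to congruence conditions.
In the second kind $q$ is arbitrary, but the dimension is large compared with $q$. This line of
work was started by V\"olklein \cite{V}, and was extended by Dettweiler and Reiter \cite{DR} by means
of Katz's middle convolution \cite{Ka}. Groups of small dimension over non-prime fields
belong to neither kind. Among the groups $\PSL_3(q)$ and $\PSU_3(q)$ with $q$ not a prime,
the only one for which we know an earlier regular realization over $\QQ$ is $\PSL_3(4)$;
see \cite{Koe}. (Our convention is that $\PSU_3(q)\subset\PGL_3(q^2)$.)

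In this paper we realize the groups
\begin{equation}\label{eq:groups}
\PSL_3(9),\qquad \PSU_3(9),\qquad \PSU_3(27).
\end{equation}
The first two have orders $42\,456\,960$ and $42\,573\,600$. To our knowledge, none of the three
was known to be a Galois group over $\QQ$, regularly or otherwise.

As in \cite{V}, \cite{DR}, \cite{DW}, we let a Galois group act on the parabolic cohomology of a
local system on a punctured curve. For the groups (\ref{eq:groups}), three requirements have to be met together:
\begin{enumerate}
\item[\it (i)] The coefficient field must be larger than $\FF_3$, although the local system is
defined over $\QQ$. Local monodromies of large order would come in large Galois orbits and
make the cohomology too big. We use instead an unramified character on an elliptic curve,
given by a rational torsion point. This device goes back to Mestre \cite{Me}.
\item[\it (ii)] The cohomology must have odd dimension. That is impossible for a complex local
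system with finite monodromy defined over $\QQ$, because complex conjugation
exchanges the two Hodge components. We use the 3-torsion of an elliptic surface.
\item[\it (iii)] The local system must move in a family with large monodromy and with a
parameter space which is unirational over $\QQ$.
\end{enumerate}
The cohomology of elliptic surfaces over $\PP^1$ was used by van Geemen and Top \cite{GT} to get
three-dimensional Galois representations which are not self-dual, and by Zywina \cite{Z} to realize
orthogonal groups over prime fields. Twists of elliptic surfaces over an elliptic curve by
unramified characters were studied by Katz \cite{Ka2}. Our main task is to satisfy {\it (iii)}.

\begin{example}\label{ex:legendre}\rm
Let $E$ be the complex curve $y^2=(x-e_1)(x-e_2)(x-e_3)$, and let $\lambda$ be the fractional-linear
function of $x$ which sends $e_1,e_2,e_3$ to $0,\infty,1$. Consider an elliptic curve over $\CC(E)$
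with the Legendre invariant
\begin{equation}\label{eq:legendre}
j=256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}.
\end{equation}
The projective monodromy group on the 3-torsion of the Legendre curve is $\PSL_2(3)\cong A_4$.
This group has no subgroup of index 2, and no proper subgroup of $\SL_2(3)$ maps onto it. Hence the monodromy
group on the 3-torsion of our curve is $\SL_2(3)$.
The function $j$ has just three poles on $E$, each of order 4.
\end{example}

We will split each of these poles into a simple pole and a triple pole. The 3-torsion is
unramified at a semistable fiber over a triple pole, so the number of ramification points
remains three. In Section \ref{sec:family} such a deformation is obtained from an identity for symmetric
$3\times3$ matrices.

\section{Known and new results}
\label{sec:results}

We first state the three known results on which the proofs rely, and then our theorems.

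If $q$ is a power of 3, then $\PGL_3(q)=\PSL_3(q)\cong\SL_3(q)$ and
$\mathrm{PGU}_3(q)=\PSU_3(q)\cong\SU_3(q)$. The subgroups of these groups were determined by
Mitchell \cite{Mi}. See \cite[Tables 8.3--8.6]{BHR} for the list below, and
\cite[Table 5.2.A]{KL} for the index.
\begin{lemma}\label{lem:mitchell}
Let $q\ge9$ be a power of $3$. Let $G=\SL_3(q)$ and $k=\FF_q$, or let $G=\SU_3(q)$ and $k=\FF_{q^2}$.
A proper subgroup of $G$ has index at least $91$, and it has one of the following properties:
\begin{enumerate}
\item[(a)] it is reducible on $k^3$;
\item[(b)] it permutes three independent lines in $k^3$;
\item[(c)] its order divides $3(q^2+q+1)$ in the linear case, or $3(q^2-q+1)$ in the unitary case;
\item[(d)] it is conjugate in $\mathrm{GL}_3(k)$ to a subgroup of $\mathrm{SO}_3(q)$;
\item[(e)] it is conjugate in $\mathrm{GL}_3(k)$ to a subgroup of $\SL_3(q_0)$ or $\SU_3(q_0)$,
with $q_0<q$.
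\end{enumerate}
\end{lemma}

The next statement is a case of Koll\'ar's theorem on cubic hypersurfaces \cite{Ko}.
\begin{lemma}\label{lem:kollar}
Let $Z\subset\PP^3$ be a geometrically integral cubic surface over a field $K$ of characteristic zero.
If $Z$ is not a cone and has a smooth $K$-point, then $Z$ is unirational over $K$.
\end{lemma}

Finally we recall the standard description of parabolic cohomology in a family of curves
(compare \cite{Ka}, \cite{DW}). Let $E$ be an elliptic curve over $K\subset\CC$, let $S$ be a smooth
geometrically connected $K$-variety, and let $\mathcal D\subset S\times E$ be a divisor which is finite and
\'etale over $S$. Let $\mathcal F$ be a locally constant sheaf of vector spaces over a finite field $k$ on
the complement of $\mathcal D$, and let $\iota$ denote the inclusion of that complement. Then the spaces
\begin{equation}\label{eq:V}
V=H^1(E,\iota_*\mathcal F_s),
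\end{equation}
for geometric points $s$ of $S$, form a locally constant \'etale sheaf on $S$.
For $s\in S(\CC)$, let $\rho$ be the representation of $\pi=\pi_1(E(\CC)\setminus\mathcal D_s)$
given by $\mathcal F_s$. Then $V$ consists of the classes of those cocycles $c$ on $\pi$ for which
$c(t)$ lies in the image of $\rho(t)-1$ whenever $t$ is a loop around a puncture.
A loop in $S(\CC)$ defines a braid on $E$, and so an automorphism $\sigma$ of $\pi$ up to inner ones.
If $\rho$ is absolutely irreducible and $\rho\circ\sigma=\rho$, then by Schur's lemma
the monodromy along this loop is a scalar multiple of the map $c\mapsto c\circ\sigma$.

Here are our results.
\begin{theorem}\label{the:Q}
The groups $\PSL_3(9)$, $\PSU_3(9)$ and $\PSU_3(27)$ are regular over $\QQ$.
\end{theorem}

This is a special case of a statement over any number field. For the rest of the paper we fix an integer
\begin{equation}\label{eq:n}
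n\ge5,\qquad n\not\equiv0\pmod 3,\qquad n\not\equiv2\pmod 4,
\end{equation}
and we put $k=\FF_3(\zeta)$, where $\zeta$ is a primitive $n$th root of unity.
If $-1$ is a power of 3 modulo $n$, then $k=\FF_{q^2}$ with $\zeta^q=\zeta^{-1}$; we call this the
{\em unitary case} and put $G_n=\PSU_3(q)$. Otherwise we write $k=\FF_q$ and put $G_n=\PSL_3(q)$.
In both cases $q\ge9$.

\begin{theorem}\label{the:main}
Let $K$ be a number field. If some elliptic curve over $K$ has a $K$-rational point of order $n$,
then $G_n$ is regular over $K$.
\end{theorem}
Both theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}

This section is topological. Let $E$ be an oriented torus, $D\subset E$ a set of three points, and
$\pi=\pi_1(E\setminus D)$. We assume that we are given surjective homomorphisms
\begin{equation}\label{eq:reps}
\rho_W:\pi\to\SL_2(3),\qquad \rho_L:\pi\to\langle\zeta\rangle,
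\end{equation}
such that the loops around the three punctures have order 3 under $\rho_W$ and are trivial under
$\rho_L$. The representation $\rho=\rho_W\otimes\rho_L$ on $k^2$ is absolutely irreducible. Let $V$ be
its parabolic cohomology.

A {\em standard system} $(A,B;t_1,t_2,t_3)$ is a usual geometric system of generators of $\pi$,
where $A,B$ generate the handle, the $t_i$ encircle the punctures, and the defining relation is
\begin{equation}\label{eq:rel}
ABA^{-1}=B\,t_1t_2t_3.
\end{equation}
The following moves are induced by homeomorphisms, so they produce new standard systems:
\begin{eqnarray*}
\eta_1:&&(A,B;t_1,t_2,t_3)\mapsto(AB,B;t_1,t_2,t_3),\\
\eta_2:&&(A,B;t_1,t_2,t_3)\mapsto(A,AB;t_1,t_2,t_3),\\
\tau:&&(A,B;t_1,t_2,t_3)\mapsto(A,Bt_1;t_2,t_3,At_1A^{-1}).
\end{eqnarray*}
The first two are Dehn twists, and they generate the action of $\SL_2(\ZZ)$ on the homology of the
handle. The third slides the punctures one step in the direction of $A$.

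Put $t_4=At_1A^{-1}$. A standard system defines three half-twists $\sigma_1,\sigma_2,\sigma_3$, with
\[
\sigma_i:\quad A\mapsto A,\qquad t_i\mapsto t_it_{i+1}t_i^{-1},\qquad t_{i+1}\mapsto t_i.
\]
Besides, $\sigma_1$ fixes $B,t_3$, while $\sigma_2$ fixes $B,t_1$, and $\sigma_3$ fixes $Bt_1,t_2$.

\begin{lemma}\label{lem:normal}
There is a standard system for which
\begin{equation}\label{eq:normal}
\rho(t_1)=\rho(t_2)=\rho(t_3)=U,\qquad \rho(A)=\alpha,\qquad \rho(B)=\beta g.
\end{equation}
Here $\alpha=\pm\zeta$ and $\beta=\pm\zeta^{-1}$ are scalars, and $U,g\in\SL_2(3)$ are elements
of order $3$ with different fixed lines.
\end{lemma}
\begin{proof}
We identify $\PSL_2(3)$ with the group of affine transformations of $\FF_4$, with coordinate $\xi$.
Let $\chi:\pi\to\FF_4^*$ be the linear part. The values $\chi(t_i)$ are non-trivial and their
product is 1, so they have a common value $\omega$. Thus $t_i$ acts as $\omega\xi+\omega^2z_i$, where
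$z_i$ is its fixed point. An element of order 3 in $\PSL_2(3)$ has a unique lift of order 3.
Hence $z_i=z_j$ if and only if $\rho_W(t_i)=\rho_W(t_j)$. We record a standard system by
the transformations $A,B$ and the points $z_1,z_2,z_3$.

By the moves $\eta_1,\eta_2$ we achieve $\chi(A)=1$, and then by a power of $\tau$ we achieve
$\chi(B)=1$. Now $A,B$ act as translations, and $\rho_W(A),\rho_W(B)$ lie in the quaternion
subgroup. By (\ref{eq:rel}) we have $\rho_W(t_1t_2t_3)=\pm1$.

Suppose that the sign is $-1$. Then $A,B$ form a basis of the translation group, and we can make it
any prescribed basis by $\eta_1,\eta_2$. The $z_i$ are not all equal, and
$z_1+\omega z_2+\omega^2z_3=0$. After an affine change of $\xi$ they are $\omega,1,0$.
We apply the moves
\[
(\xi+\omega,\,\xi+1;\ \omega,1,0)\ \stackrel{\tau}{\longmapsto}\
(\xi+\omega,\,\omega\xi;\ 1,0,0)\ \stackrel{\eta_1}{\longmapsto}\
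(\omega\xi+\omega,\,\omega\xi;\ 1,0,0).
\]

Suppose that the sign is $+1$. Then $\tr\rho_W(t_1t_2)=2$, so the unipotent matrices $\rho_W(t_i)$
have a common fixed line, and the $z_i$ are equal. The matrices $\rho_W(A),\rho_W(B)$ commute,
and they are not both scalar since $\rho_W$ is surjective. Hence $A,B$ generate a translation group of order 2.
After normalizing as before, we apply the moves
\[
(\xi+1,\,\xi;\ 0,0,0)\ \stackrel{\tau^{-1}}{\longmapsto}\
(\xi+1,\,\omega^2\xi+\omega;\ 1,0,0)\ \stackrel{\eta_1}{\longmapsto}\
(\omega^2\xi+\omega^2,\,\omega^2\xi+\omega;\ 1,0,0).
\]

In both cases $A$ now sends $1$ to $0$. One more move $\tau$ gives $z_1=z_2=z_3=0$ and $\chi(A)\ne1$.
Let $U$ be the common value of the $\rho_W(t_i)$. Since $U^3=1$, the matrices $\rho_W(A),\rho_W(B)$ commute.
Therefore they lie in $\pm C$ for a subgroup $C$ of order 3, and $C\ne\langle U\rangle$ by surjectivity.
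The pairs $(\chi(A),\chi(B))$ and $(\rho_L(A),\rho_L(B))$ together form a unimodular vector
modulo $3n$. The group $\SL_2(\ZZ)$ is transitive on such vectors. So the moves $\eta_1,\eta_2$ lead to
$\chi(A)=1$, $\chi(B)\ne1$, $\rho_L(A)=\zeta$, $\rho_L(B)=\zeta^{-1}$, as required.
\end{proof}

In the unitary case, raising the coefficients to the power $q$ turns $\rho$ into
$\rho_W\otimes\rho_L^{-1}$. This is the dual of $\rho$, since $\rho_W$ is symplectic.
By Poincar\'e duality, the cup product then defines a non-degenerate Hermitian form on $V$.
We write $G(V)$ for the projective unitary group of this form. In the other case we put $G(V)=\PGL(V)$.

\begin{lemma}\label{lem:generate}
We have $\dim V=3$, so that $G(V)\cong G_n$. There are four half-twists which fix
$\rho_W$ and $\rho_L$ and whose actions on $V$ generate $G(V)$.
\end{lemma}
\begin{proof}
We take a system as in Lemma \ref{lem:normal}. Write $(U-1)w=\phi(w)\,e$, where $e\in k^2$ and $\phi$ is a
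linear form with kernel $ke$. Since $\alpha\ne1$, each class in $V$ contains a unique cocycle
with $c(A)=0$. We have $c(t_i)=c_ie$ for certain scalars $c_i$, and $c_4=\alpha c_1$.
Put $\Sigma=c_1+c_2+c_3$. Relation (\ref{eq:rel}) is equivalent to
\begin{equation}\label{eq:cB}
(\alpha-1)\,c(B)=\Sigma\,\beta g\,e.
\end{equation}
Hence $c_1,c_2,c_3$ are coordinates on $V$.

The half-twist $\sigma_i$ fixes both representations and exchanges $c_i$ with $c_{i+1}$.
So $\sigma_1,\sigma_2$ generate all permutations of the coordinates, and $\sigma_3$ acts as
\[
(c_1,c_2,c_3)\mapsto(\alpha^{-1}c_3,\,c_2,\,\alpha c_1).
\]
By (\ref{eq:n}), $\zeta$ is a power of $\alpha$. Therefore the group generated by these three maps
contains the group $\mathbb T$ of all diagonal matrices of determinant 1 with entries in $\langle\zeta\rangle$.

For the fourth half-twist we use the standard system $(A',B;t_1,t_2,t_3)$ with $A'=AB^3$. Here
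$\rho(A')$ is the scalar $\alpha'=\alpha\beta^3=\pm\zeta^{-2}$, which is not 1.
Write $g=1+N$. In characteristic 3,
\[
(1+\beta g+\beta^2g^2)\,\beta g=(\beta g-1)^2\beta g=\beta(\beta-1)(\beta-1-N).
\]
Since $c(A')=\alpha(1+\beta g+\beta^2g^2)\,c(B)$, formula (\ref{eq:cB}) gives
\[
\phi(c(A'))=\mu\Sigma,\qquad\mbox{where}\quad
\mu=-\frac{\alpha\beta(\beta-1)}{\alpha-1}\,\phi(Ne).
\]
We have $\mu\ne0$, because $\beta\ne1$ and $g$ does not preserve $ke$.
To normalize $c$ for the new system, we subtract the coboundary of $c(A')/(\alpha'-1)$.
The new coordinates are
\[
c_i'=c_i-\frac{\mu\Sigma}{\alpha'-1},\qquad\mbox{and}\qquad c_1'+c_2'+c_3'=\Sigma.
\]
The half-twist $\sigma_3'$ of the new system acts as a reflection. In the new coordinates it fixes
the plane $c_3'=\alpha'c_1'$ and negates the vector $(1,0,-\alpha')$. In the old coordinates, this plane and this vector are
\begin{equation}\label{eq:reflection}
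(\mu-\alpha')\,c_1+\mu\,c_2+(\mu+1)\,c_3=0,\qquad (1-\mu,\ -\mu,\ -\alpha'-\mu).
\end{equation}
A monomial reflection is either diagonal or exchanges two axes. In both cases there is an index $i$ such
that the $i$th coefficient of the plane and the $i$th coordinate of the vector both vanish.
In (\ref{eq:reflection}) this would force $\mu=0$ for $i=2$, and $\alpha'=1$ for $i=1,3$. Hence
$\sigma_3'$ is not monomial.

Let $H\subset G(V)$ be generated by $\sigma_1,\sigma_2,\sigma_3,\sigma_3'$. We view it in $\SL_3(k)$ and exclude the
cases of Lemma \ref{lem:mitchell}. Case (a) is impossible, since $\mathbb T$ and the permutations act
irreducibly. In case (b), the squares of the elements of $\mathbb T$ fix each of the three lines, because $3\nmid n$.
The matrix $\diag(\zeta^2,\zeta^{-2},1)$ has distinct eigenvalues, so the lines are the
coordinate axes. But $\sigma_3'$ does not permute the axes.

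For the other cases we use the element $\diag(\zeta,\zeta,\zeta^{-2})$ of $\mathbb T$. Its order $n$
divides $q\mp1$, which is prime to $3(q^2\pm q+1)$; this excludes (c). It has no eigenvalue 1; this
excludes (d). In case (e), its unique double eigenvalue would satisfy $\zeta^{q_0}=\zeta$ or
$\zeta^{q_0}=\zeta^{-1}$ with $q_0<q$, contrary to the definition of $q$. Thus $H=G(V)$.
\end{proof}

\section{A family of elliptic surfaces}
\label{sec:family}

Let $K\subset\CC$ be a number field, and let $E$ be the elliptic curve
\[
y^2=f(x)=x^3+ax+b=(x-e_1)(x-e_2)(x-e_3),\qquad a,b\in K,
\]
with origin $o$. We put
\[
h=(e_1-e_2)(e_1-e_3)(e_2-e_3),\qquad \kappa=f'(e_1)f'(e_2)f'(e_3)=-h^2\in K.
\]
For any polynomial $P$, the sum $\sum P(e_i)/f'(e_i)$ is the coefficient of $x^2$ in the remainder
of $P$ modulo $f$. Therefore the functions
\[
\nu_i=\kappa\,\frac{x-e_i}{f'(e_i)}\qquad\mbox{satisfy}\qquad
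\nu_1+\nu_2+\nu_3=0,\quad \nu_1\nu_2\nu_3=\kappa^2y^2.
\]
We choose square roots $v_i$ of the $\nu_i$ with $v_1v_2v_3=\kappa y$. For constants $d_i,s_i$, let
\begin{equation}\label{eq:M}
v=\begin{pmatrix}v_1\\v_2\\v_3\end{pmatrix},\qquad
M=\begin{pmatrix}d_1&s_3v_3&s_2v_2\\ s_3v_3&d_2&s_1v_1\\ s_2v_2&s_1v_1&d_3\end{pmatrix},
\end{equation}
and define
\[
\ell=\det M,\qquad m_1=v^{\mathsf T}Mv,\qquad m_2=v^{\mathsf T}M^2v,\qquad
\delta=\det(v,Mv,M^2v).
\]
In particular,
\begin{equation}\label{eq:ell}
\ell=d_1d_2d_3-\sum_i d_is_i^2\nu_i+2\kappa\,s_1s_2s_3\,y.
\end{equation}
Changing the signs of two of the $v_i$ replaces $v,M$ by $\varepsilon v,\varepsilon M\varepsilon$, where
$\varepsilon$ is a diagonal sign matrix of determinant 1. Hence $\ell,m_1,m_2,\delta$ are polynomials in
the $\nu_i$ and $y$. Their degrees in the $v_i$ show that they are sections of
$\mathcal O(3o)$, $\mathcal O(3o)$, $\mathcal O(4o)$, $\mathcal O(6o)$, respectively.
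We always understand their zeros in this sense. Under permutations of the indices, $\ell,m_1,m_2$ are
symmetric and $\delta$ is alternating.

The identities $\tr M=\tr M^2=0$ are equivalent to the equations
\begin{equation}\label{eq:quadrics}
\sum_i d_i=0,\qquad \sum_i\frac{s_i^2}{f'(e_i)}=0,\qquad
\sum_i d_i^2=2\kappa\sum_i\frac{e_is_i^2}{f'(e_i)}.
\end{equation}

\begin{lemma}\label{lem:identity}
If $(\ref{eq:quadrics})$ holds, then $\delta^2+m_2^3=-\ell\,m_1^3$.
\end{lemma}
\begin{proof}
We have $M^3=\ell$ by the Cayley--Hamilton theorem, and $v^{\mathsf T}v=0$. The Gram determinant of
$v,Mv,M^2v$ is therefore
\[
\delta^2=\det\begin{pmatrix}0&m_1&m_2\\ m_1&m_2&0\\ m_2&0&\ell m_1\end{pmatrix}=-\ell m_1^3-m_2^3.
\]
\end{proof}

To solve (\ref{eq:quadrics}) over $K$, we set
\begin{equation}\label{eq:param}
s_i=1-2ue_i-u^2(2e_i^2+a),\qquad d_i=u_1e_i+u_2\left(e_i^2+\tfrac23a\right).
\end{equation}
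Reduction modulo $f$ shows that the first two equations hold identically, and that the third one becomes
\begin{equation}\label{eq:S}
Q(u_1,u_2)=-8\kappa\,u\,(1+au^2+bu^3),\qquad
Q=-2a\,u_1^2-6b\,u_1u_2+\tfrac23a^2u_2^2.
\end{equation}
The form $Q$ has determinant $-\kappa/3\ne0$, and the right-hand side has no multiple roots. So
(\ref{eq:S}) defines a smooth, geometrically irreducible affine surface $S$ over $K$.

Our family is the Weierstrass fibration
\begin{equation}\label{eq:family}
Y^2=X^3+3h^2m_2\,X+2h^3\delta
\end{equation}
over $S\times E$. It is defined over $K$, since its coefficients are symmetric in the $e_i$.
By Lemma \ref{lem:identity}, its discriminant is $1728\,h^6\ell m_1^3$.
Let $S^\circ\subset S$ be the open set on which $\ell$ has three distinct zeros, and
$m_2$ has no common zero with $\ell m_1$. Let $\mathcal D\subset S^\circ\times E$ be the divisor $\ell=0$.

\begin{lemma}\label{lem:W}
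The origin $u=u_1=u_2=0$ lies in $S^\circ$. The $3$-torsion of $(\ref{eq:family})$ extends to a
locally constant sheaf $\mathcal W$ on the complement of $\mathcal D$ in $S^\circ\times E$. On the fiber over
the origin, $\mathcal W$ has monodromy group $\SL_2(3)$, and its three local monodromies have order $3$.
\end{lemma}
\begin{proof}
At the origin we have $d_i=0$ and $s_i=1$, so that
\[
\ell=2\kappa y,\qquad m_1=6\kappa y,\qquad m_2=4(\nu_1\nu_2+\nu_1\nu_3+\nu_2\nu_3).
\]
The zeros of $\ell m_1$ are the points $(e_i,0)$. At each of them exactly one $\nu_i$ vanishes, so
$m_2\ne0$ there. This proves the first claim.

Over $S^\circ$ all singular fibers of (\ref{eq:family}) are nodal. At a zero of order $r$ of the discriminant, the inertia
group acts on the 3-torsion through the $r$th power of a transvection. We have $r\equiv1\pmod3$ on $\mathcal D$,
and $r\equiv0\pmod3$ elsewhere. This gives the local monodromies. The extension $\mathcal W$ exists
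by purity of the branch locus.

Over the origin the $j$-invariant is
\[
-1728\,\frac{m_2^3}{\ell m_1^3}=-256\,\frac{(\nu_1\nu_2+\nu_1\nu_3+\nu_2\nu_3)^3}{(\nu_1\nu_2\nu_3)^2}.
\]
This is (\ref{eq:legendre}) with $\lambda=-\nu_1/\nu_2$, so Example \ref{ex:legendre} gives the monodromy group.
\end{proof}

The next lemma says that the three ramification points move freely, subject only to having sum zero.
\begin{lemma}\label{lem:degree}
The map from $S$ to the linear system $|3o|\cong\PP^2$ given by the divisor of $\ell$ is dominant, of degree at most $36$.
\end{lemma}
\begin{proof}
Equations (\ref{eq:quadrics}) define an intersection $\overline S$ of two quadrics in $\PP^4$, and
(\ref{eq:param}) maps $S$ injectively to $\overline S$. The coefficients of $1,x,y$ in (\ref{eq:ell})
are cubic forms. We claim that they have no common zero on $\overline S$.

Suppose that $\ell=0$ identically. The coefficient of $y$ gives, say, $s_3=0$. Put
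$\gamma=s_1^2/f'(e_1)=-s_2^2/f'(e_2)$. If $\gamma=0$, then all $s_i$ vanish and
$\sum d_i=\sum d_i^2=d_1d_2d_3=0$, so all $d_i$ vanish as well. If $\gamma\ne0$, the coefficient of $x$
gives $d_2=d_1$, and so $d_3=-2d_1$. The last equation in (\ref{eq:quadrics}) becomes
$3d_1^2=\kappa\gamma(e_1-e_2)$. The constant term of $\ell$ is then
$-2d_1^3+\kappa\gamma(e_1-e_2)d_1=d_1^3\ne0$. This proves the claim.

Hence the three cubics define a finite morphism $\overline S\to\PP^2$. By B\'ezout's theorem its
fibers have at most $2\cdot2\cdot3\cdot3=36$ points. Since $\dim S=2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:unirational}
The field $K(S)$ has an extension of degree at most $3$ which is purely transcendental over $K$.
\end{lemma}
\begin{proof}
The substitution $u=1/w$, $u_i=w_i/w^2$ transforms $S$ birationally into the cubic surface
\[
Z:\quad Q(w_1,w_2)=-8\kappa f(w).
\]
Its affine part is smooth. At infinity it has one line, defined over $K$, and its only singularities are
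two double points on that line. So Lemma \ref{lem:kollar} applies, and $Z(K)$ is Zariski dense.
We choose an affine point $P\in Z(K)$ with $f(w)\ne0$.

No line of $Z$ passes through $P$. Indeed, comparison of degrees shows that $w$ is constant on such a line,
and the conic $w=w(P)$ is smooth. The tangent plane at $P$ cuts out a cubic curve $C$ which is
singular at $P$ and contains no line through $P$. Therefore $C$ is geometrically integral,
and projection from $P$ shows that it is rational over $K$. The function $w$ is not constant on $C$, because
the plane sections $w=\mbox{const}$ contain the line at infinity. Thus $[K(C):K(w)]\le3$.

The field $K(S)$ is the function field of a smooth conic over $K(w)$, and this conic has a point over $K(C)$.
Its function field over $K(C)$ is the required extension.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

{\bf\noindent Proof of Theorem \ref{the:main}.}
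We fix an embedding $K\subset\CC$. Let $E_0$ be an elliptic curve over $K$ with a rational point $P_0$ of
order $n$, and let $E=E_0/\langle P_0\rangle$. The isogeny $E_0\to E$ is a geometrically connected \'etale
Galois covering over $K$ with group $\ZZ/n\ZZ$. Identifying this group with $\langle\zeta\rangle$, we
obtain a rank one sheaf $\mathcal L$ of $k$-vector spaces on $E$, defined over $K$.

We apply Section \ref{sec:family} to $E$ and put $\mathcal F=\mathcal W\otimes_{\FF_3}\mathcal L$.
By Lemma \ref{lem:W}, the restrictions of $\mathcal W$ and $\mathcal L$ to the fiber over the origin of $S$
are representations as in (\ref{eq:reps}). Thus the spaces (\ref{eq:V}) form a sheaf of rank 3
on $S^\circ$ over $K$. The Weil pairing on $\mathcal W$ takes values in $\mu_3$, and
$H^2(E_{\overline K},\mu_3)=\FF_3$ has trivial Galois action. So in the unitary case the Hermitian form
on $V$ is Galois invariant. In both cases we get a continuous homomorphism
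\[
\psi:\ \mathrm{Gal}\big(\overline{K(S)}/K(S)\big)\longrightarrow G(V)\cong G_n.
\]

We claim that $\psi$ is surjective already on the absolute Galois group of $\overline K(S)$.
The image of that subgroup is the projective monodromy group of $\pi_1(S^\circ(\CC))$ on $V$.
Let $\mathcal P\subset|3o|$ be the space of unordered triples of distinct points of $E(\CC)$ with sum zero.
By Lemma \ref{lem:degree}, the map $S^\circ(\CC)\to\mathcal P$ is a covering of degree at most 36 over a dense
Zariski open subset of $\mathcal P$. Hence the image $\Gamma$ of $\pi_1(S^\circ(\CC))$ in $\pi_1(\mathcal P)$ has index at most 36.

Every half-twist is represented by a loop in $\mathcal P$. Indeed, during a half-twist two points travel along
the same arc in opposite directions, so the sum of the three points traces a contractible loop in $E(\CC)$.
We lift this loop to a closed loop $\theta$ in $\CC$ based at $0$, and translate the moving triple by $-\theta/3$.
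This does not change the braid.

Let $H\subset\pi_1(\mathcal P)$ be generated by such loops for the four half-twists of Lemma
\ref{lem:generate}. Then $H$ maps onto $G(V)$, and $H\cap\Gamma$ has index at most 36 in $H$.
By Lemma \ref{lem:mitchell}, $H\cap\Gamma$ maps onto $G(V)$ as well. As recalled in Section \ref{sec:results},
its elements act on $V$ as monodromy transformations, up to scalars. This proves the claim.

Let $K(T_1,T_2)\supset K(S)$ be the extension from Lemma \ref{lem:unirational}. Its degree is at most 3.
By Lemma \ref{lem:mitchell} again, $\psi$ remains surjective on the absolute Galois group of
$\overline K(T_1,T_2)$. So $\psi$ defines a geometrically irreducible branched Galois covering of $\PP^2$ over $K$,
with group $G_n$. By Bertini's theorem, its restriction to a general line defined over $K$ is a geometrically
irreducible Galois covering with the same group. Hence $G_n$ is regular over $K$.
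\hfill$\Box$\bigskip

{\bf\noindent Proof of Theorem \ref{the:Q}.}
On each curve in the following table the point $(0,0)$ has order $n$; these are members of the
families in \cite{Ku}.
\begin{center}
\begin{tabular}{|c|l|c|c|c|}\hline
$n$ & \multicolumn{1}{c|}{$E_0$} & Powers of 3 modulo $n$ & $k$ & $G_n$\\ \hline
$5$ & $y^2-y=x^3-x^2$ & $3^2\equiv-1$ & $\FF_{81}$ & $\PSU_3(9)$\\
$7$ & $y^2-xy-4y=x^3-4x^2$ & $3^3\equiv-1$ & $\FF_{729}$ & $\PSU_3(27)$\\
$8$ & $y^2+7xy-6y=x^3-6x^2$ & $3^2\equiv1$ & $\FF_{9}$ & $\PSL_3(9)$\\ \hline
\end{tabular}
\end{center}
We apply Theorem \ref{the:main} with $K=\QQ$.
\hfill$\Box$

\section{Variations and limits of the method}

The modular curves $X_1(11)$, $X_1(13)$ and $X_1(16)$ are double coverings of $\PP^1$ over $\QQ$.
So each of them has non-cuspidal points over infinitely many quadratic fields. The orders of 3
modulo $11,13,16$ are $5,3,4$, and $-1$ is not a power of 3 in these cases. By Theorem \ref{the:main}, each of the groups
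\[
\PSL_3(243),\qquad \PSL_3(27),\qquad \PSL_3(81)
\]
is regular over infinitely many quadratic fields.

Over $\QQ$ itself, Mazur's theorem \cite{Ma} shows that $n=5,7,8$ are the only values in (\ref{eq:n})
to which Theorem \ref{the:main} applies. The restriction to characteristic 3 comes from the exponent
of $m_1$ in Lemma \ref{lem:identity}. In particular, our construction says nothing about
$\PSU_3(4)$, $\PSL_3(8)$ or $\PSU_3(8)$.

\end{document}
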